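\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\mad}{\operatorname{mad}}

\begin{document}

\title{List colouring arbitrary graphs near the Alon--Tarsi bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $t$ there is a constant $C=t^{O(t)}$ with the following property. Assume $G$ is any graph with any orientation, and $L$ is a list assignment with $|L(v)|\ge d^+(v)+C$ for each vertex $v$. Then $G$ is $L$-colourable, unless some $t$ pairwise adjacent vertices have $t$ colours in common. The constant has to grow at least exponentially with $t$. If adjacent lists share at most $s$ colours, then lists of size $d^+(v)+O(s)$ suffice, and this order in $s$ is best possible. The results also hold for DP-colouring. They follow from a general reduction of out-degree bounds to the case where each list has size at least a constant fraction of the degree.
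\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{list assignment} $L$ of a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colours, and $G$ is \emph{$L$-colourable} if it has a proper colouring $\phi$ with $\phi(v)\in L(v)$ for all $v$. If this is so whenever all lists have size $k$, then $G$ is \emph{$k$-choosable}. If it is so whenever all lists have size $k$ and adjacent lists share at most $s$ colours, then $G$ is \emph{$(k,s)$-choosable}. We write $d(v)$ for the degree of $v$, and $d^+(v)$ for its out-degree in a given orientation. For an integer $d$, the maximum average degree $\mad(G)$ is at most $2d$ exactly when some orientation has all out-degrees at most $d$ \cite{Hak}. In that case greedy colouring shows that $G$ is $(2d+1)$-choosable, and $K_{2d+1}$ needs this many colours.

Two classical results save a factor of two. Alon and Tarsi \cite{AT} proved that lists of size $d^+(v)+1$ suffice if $G$ is bipartite. Kratochv\'il, Tuza and Voigt \cite{KTV} observed that they also suffice if $G$ is arbitrary and adjacent lists share at most one colour. The bound is attained even by bipartite graphs of large girth \cite{AKRWZ}. It fails for triangle free graphs: triangle free planar graphs have orientations with out-degrees at most $2$, and Voigt \cite{Voi} found one that is not $3$-choosable. Hu and Zhu \cite{HZ} asked by how much these graphs can miss $3$-choosability. They proved that lists of size $3$ on an independent set and of size $4$ elsewhere are enough; see \cite{Har} for further progress.

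The same question makes sense for every graph: by how much can the bound $d^+(v)+1$ fail, and what causes the failure? Kostochka and Stiebitz \cite{KS} proved that, for fixed $r$, a $K_r$-free list $k$-critical graph has at least $(k-o(k))|V(G)|$ edges. So for these graphs the bound is correct up to a term $o(d)$. Density bounds for critical graphs with larger cliques were obtained by Kelly and Postle \cite{KP} and by Bradshaw \cite{Bra}, and for a related notion of separated lists by Kumbhat, Moss and Stolee \cite{KMS}.

One cause of a large failure is evident. The graph $K_t$ cannot be coloured from $t-1$ common colours, although it can be oriented with out-degrees at most $t/2$. We show that, up to an additive constant, there is no other cause. No assumption on the graph is needed.

\begin{theorem}\label{main}
There is an absolute integer constant $c$ such that the following holds for all integers $r\ge2$ and $s\ge0$, with
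\[
C(r,s)=r^{c}+s\,r^{cr}.
\]
Assume $G$ is a graph with an orientation, and $L$ is a list assignment with $|L(v)|\ge d^+(v)+C(r,s)$ for each vertex $v$. If $|\bigcap_{v\in Q}L(v)|\le s$ for every clique $Q$ on $r$ vertices, then $G$ is $L$-colourable.
\end{theorem}

The first statement of the abstract is the case $r=t$, $s=t-1$. Together with the example of $K_t$, it gives a characterization. Consider any class of pairs $(G,L)$ that is closed under deleting vertices and deleting colours from lists. Lists of size $d^+(v)+O(1)$ suffice throughout the class if and only if, for some $t$, no member has a $t$-clique with $t$ common colours.

The case $r=2$ extends the observation of Kratochv\'il, Tuza and Voigt to all values of the separation.

\begin{corollary}\label{sep}
There is an absolute constant $C$ such that, for all positive integers $d$ and $s$, every graph $G$ with $\mad(G)\le 2d$ is $(d+Cs,s)$-choosable.
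\end{corollary}

The case $r=3$ says that lists of size $d^+(v)+O(s+1)$ suffice when no triangle has more than $s$ common colours. In particular it covers all triangle free graphs. The next proposition shows that the additive term must be at least linear in $s$ and exponential in $r$.

\begin{proposition}\label{sharp}
Theorem \ref{main} is false with $\lfloor s/2\rfloor$ in place of $C(r,s)$. If $s\ge r$ and $r$ is sufficiently large, then it is also false with $s(1.1)^r/7$ in place of $C(r,s)$.
\end{proposition}

We do not know whether $r^{cr}$ can be replaced by $c^r$. Our constant $c$ is enormous, so Theorem \ref{main} gives nothing new for planar graphs, and it does not bear on the planar conjecture in \cite{HZ}.

We prove Theorem \ref{main} in the setting of DP-colouring, introduced by Dvo\v{r}\'ak and Postle \cite{DP}. There the bound $d^+(v)+1$ fails even for bipartite planar graphs \cite{BK}.

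\begin{definition}
A \emph{cover} of a graph $G$ is a pair $(L,H)$ such that:
\begin{itemize}
\item The sets $L(v)$, $v\in V(G)$, are finite and pairwise disjoint, and $H$ is a graph on their union in which each $L(v)$ is independent.
\item The edges of $H$ between $L(u)$ and $L(v)$ form a matching, which is empty if $uv\notin E(G)$.
\end{itemize}
The vertices of $H$ are called \emph{colours}, and two colours \emph{conflict} if they are adjacent in $H$. A \emph{colouring} chooses one colour from each list so that no two chosen colours conflict. A \emph{$2$-fold colouring} chooses two colours from each list, subject to the same condition. A \emph{subcover} is obtained by deleting vertices of $G$ and deleting colours.
\end{definition}

\begin{definition}
Assume $(L,H)$ is a cover of $G$.
\begin{itemize}
\item A \emph{lift} of a clique $Q$ of $G$ is a clique of $H$ consisting of one colour from each $L(v)$, $v\in Q$. The cover is \emph{$(r,s)$-sparse} if every clique of $G$ on $r$ vertices has at most $s$ lifts.
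\item The cover is \emph{$(\kappa,t)$-light} if $|L(v)|\ge t$ and $d_G(v)\le\kappa|L(v)|$ for each vertex $v$.
\end{itemize}
\end{definition}

A list assignment defines a cover with colours $(v,\alpha)$, $\alpha\in L(v)$, in which $(u,\alpha)$ conflicts with $(v,\alpha)$ for each edge $uv$. The lifts of a clique on at least two vertices then correspond to its common colours. So Theorem \ref{main} is a special case of the following.

\begin{theorem}\label{dp}
Assume $G$ is a graph with an orientation. Every $(r,s)$-sparse cover of $G$ with $|L(v)|\ge d^+(v)+C(r,s)$ for each vertex $v$ has a colouring.
\end{theorem}

\begin{corollary}\label{crit}
Assume an $(r,s)$-sparse cover of $G$ has no colouring, but its restriction to every proper induced subgraph has one. Then
\[
|E(G)|>\sum_{v\in V(G)}\bigl(|L(v)|-C(r,s)\bigr).
\]
\end{corollary}

Corollary \ref{crit} contains the theorem of Kostochka and Stiebitz, with a bounded error term. The main step towards Theorem \ref{dp} is a reduction that applies to all covers.

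\begin{theorem}\label{red}
There is an absolute integer constant $K$ such that the following holds for every positive integer $t$. Assume $G$ is a graph with an orientation, and $(L,H)$ is a cover of $G$ with $|L(v)|\ge d^+(v)+Kt$ for each vertex $v$. If every $(K,t)$-light subcover has a $2$-fold colouring, then $(L,H)$ has a colouring.
\end{theorem}

To prove Theorem \ref{red}, we replace the orientation by vertex weights and colour the vertices in order of decreasing weight, one level at a time. The weights are a form of Zermelo's ranking of the players in a tournament \cite{Zer}.

It then remains to colour light sparse covers. For $K_r$-free graphs and lists of equal size, this is a weak form of theorems of Johansson \cite{Joh}, Molloy \cite{Mol}, and Bonamy, Kelly, Nelson and Postle \cite{BKNP}. We need a version that allows large cliques and lists of very different sizes. Our proof uses Rosenfeld's counting method \cite{Ros}, as applied to sparse neighbourhoods by Hurley and Pirot \cite{HP} and Martinsson \cite{Mar}. As in Molloy's treatment of $K_r$-free graphs, it looks at one colour at a time.

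\section{Some properties of an oriented graph}\label{levels}

In this section $G$ is a graph with an orientation, and $t$ is a positive integer. Let
\[
\Lambda=2^{100},\qquad A=2^{102},\qquad K=40\Lambda A .
\]

\begin{lemma}\label{weights}
There are positive real numbers $y_v$, $v\in V(G)$, such that for each vertex $v$,
\[
\sum_{u\in N(v)}\frac{y_u}{y_u+y_v}\le d^+(v)+1 .
\]
\end{lemma}

\begin{proof}
For $h\in\mathbb R^{V(G)}$, let
\[
F(h)=\sum_{u\to v}\ln\bigl(1+e^{h_u-h_v}\bigr)+\sum_{v}\sqrt{1+h_v^2},
\]
where the first sum is over the arcs. Since $F(h)\ge\sum_v|h_v|$, the function $F$ attains its minimum at some point $h$. Put $y_v=e^{h_v}$. Then
\begin{align*}
0=\frac{\partial F}{\partial h_v}
&=\sum_{u:\,v\to u}\frac{y_v}{y_u+y_v}-\sum_{u:\,u\to v}\frac{y_u}{y_u+y_v}+\frac{h_v}{\sqrt{1+h_v^2}}\\
&=d^+(v)-\sum_{u\in N(v)}\frac{y_u}{y_u+y_v}+\frac{h_v}{\sqrt{1+h_v^2}},
\end{align*}
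and the last term is less than $1$.
\end{proof}

Fix such numbers. The \emph{level} of $v$ is $\operatorname{lev}(v)=\lfloor\log_A y_v\rfloor$. For an integer $j$, let $m_j(v)$ be the number of neighbours $u$ of $v$ with $\operatorname{lev}(u)=\operatorname{lev}(v)+j$, and let $p_j(v)$ be the sum of $y_u/(y_u+y_v)$ over these neighbours. We omit the argument $v$ when it is clear. Each of these neighbours satisfies $y_u/y_v>A^{j-1}$. Therefore
\begin{align}
p_j\ge m_j/2\quad\text{and}\quad m_j-p_j&\le A^{1-j}m_j&&(j\ge1),\label{up}\\
m_{-j}&\le 2A^{j+1}p_{-j}&&(j\ge0).\label{down}
\end{align}
For $j\ge0$, let
\[
b_j(v)=Kt-1+\sum_{i\le j}p_i(v).
\]
By Lemma \ref{weights}, $b_j(v)\le d^+(v)+Kt$.

We now specify the number $n_j(v)$ of colours that $v$ must still have when the level $j$ steps above it is about to be coloured.

\begin{definition}
Let $n_0=\lfloor b_0/(5\Lambda)\rfloor$. Assume $j\ge1$ and $n_{j-1}$ is defined. The index $j$ is \emph{crowded} for $v$ if
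\[
m_j\ge\Lambda\,(n_{j-1}+2^{j-1}).
\]
Let $n_j=\lfloor m_j/8\rfloor$ if $j$ is crowded, and $n_j=n_{j-1}+m_j$ otherwise.
\end{definition}

\begin{lemma}\label{sizes}
For each vertex $v$ the following hold.
\begin{itemize}
\item[(1)] $n_0\ge2t$, and $m_{-j}\le\frac12KA^jn_0$ for all $j\ge0$.
\item[(2)] If $j$ is crowded, then $m_j\le9n_j$, $\ n_{j-1}\le2^{-19}n_j$ and $n_j\ge2^{95+j}$.
\item[(3)] $n_j\le d^+(v)+Kt$ for all $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
As $b_0\ge Kt-1\ge10\Lambda t$, we have $n_0\ge2t$ and $b_0\le10\Lambda n_0$. By \eqref{down},
\[
m_{-j}\le2A^{j+1}b_0\le20\Lambda A^{j+1}n_0 .
\]
This proves (1).

If $j$ is crowded, then $m_j\ge\Lambda$, so $m_j\le 8n_j+7\le9n_j$. Hence $9n_j\ge\Lambda(n_{j-1}+2^{j-1})$, which gives (2).

For (3), it suffices to show by induction on $j$ that
\begin{equation}\label{surplus}
b_j-n_j\ge2\Lambda A^{-j}(n_j+2^j).
\end{equation}
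For $j=0$ this follows from $b_0\ge5\Lambda n_0$ and $n_0\ge1$. Assume $j\ge1$.

If $j$ is crowded, then $n_j\le m_j/8$ and $2^j\le m_j/4$, while $b_j\ge p_j\ge m_j/2$ by \eqref{up}. Thus $b_j-n_j\ge3m_j/8\ge n_j+2^j$. As $2\Lambda A^{-j}\le1$, \eqref{surplus} holds.

If $j$ is not crowded, let $z=n_{j-1}+2^{j-1}$. Then $m_j<\Lambda z$, and $n_j+2^j\le(\Lambda+2)z\le Az/2$. By \eqref{up} and the induction hypothesis,
\begin{align*}
b_j-n_j&=(b_{j-1}-n_{j-1})-(m_j-p_j)\\
&\ge2\Lambda A^{1-j}z-\Lambda A^{1-j}z\ \ge\ 2\Lambda A^{-j}(n_j+2^j).\qedhere
\end{align*}
\end{proof}

\section{Proof of the theorems}

We use two standard probabilistic results.

\emph{McDiarmid's inequality} \cite{McD}. Assume $X$ is a function of at most $m$ independent random variables, and changing one of them changes $X$ by at most $1$. Then $\Pr(X\le\mathbb EX-a)\le\exp(-2a^2/m)$ for $a>0$.

\emph{The Local Lemma} \cite[Lemma 5.1.1]{AS}. Assume $(B_v)$ is a finite family of events, and each $B_v$ is mutually independent of the events $B_{v'}$ with $v'\notin D(v)\cup\{v\}$. If there are numbers $x_v\in[0,1)$ with $\Pr(B_v)\le x_v\prod_{v'\in D(v)}(1-x_{v'})$ for all $v$, then with positive probability none of the events occurs.

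\begin{proof}[Proof of Theorem \ref{red}]
We use the notation of Section \ref{levels}. We colour the levels one at a time, going through all integers from the highest level to the lowest. A colour is \emph{available} if it conflicts with no colour chosen so far. We maintain the following condition.
\begin{itemize}
\item[$(*)$] Just before level $i$ is coloured, each vertex $v$ of level $i-j$, where $j\ge0$, has at least $n_j(v)$ available colours.
\end{itemize}
It holds at the start by Lemma \ref{sizes}(3).

Assume $(*)$ holds for $i$, and let $U$ be the set of vertices of level $i$. For each vertex $v$ of level $i-j$, where $j\ge0$, fix a set $M(v)$ of exactly $n_j(v)$ available colours. Call $v$ \emph{threatened} if $j\ge1$ and $j$ is crowded for $v$.

If $j\ge1$ and $v$ is not threatened, then any colouring of $U$ leaves at least $n_j-m_j=n_{j-1}$ colours of $M(v)$ available. So by Lemma \ref{sizes}(2), it is enough to colour $U$ from the sets $M(u)$ in such a way that each threatened vertex $v$ keeps at least $2^{-19}|M(v)|$ colours of $M(v)$.

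For a threatened vertex $v$, let $x_v=\exp(-2^{-42}|M(v)|)$. For $u\in U$ and $\alpha\in M(u)$, let $w(\alpha)$ be the sum of $x_v$ over the threatened vertices $v$ such that $\alpha$ conflicts with a colour in $M(v)$. Let
\[
M'(u)=\{\alpha\in M(u):w(\alpha)\le2^{-48}\}.
\]

\begin{claim}\label{light}
The sets $M'(u)$, $u\in U$, form a $(K,t)$-light subcover on $G[U]$.
\end{claim}

Let $v$ be a threatened vertex of level $i-j$, and let $z=2^{-43}|M(v)|$. By Lemma \ref{sizes}(2), $z\ge2^{52+j}$. Hence
\[
|M(v)|\,x_v=2^{43}ze^{-2z}\le2^{43}\exp(-2^{52+j}).
\]
Fix $u\in U$. Each colour of $M(v)$ conflicts with at most one colour of $M(u)$, and with none if $v\notin N(u)$. By Lemma \ref{sizes}(1),
\begin{align*}
\sum_{\alpha\in M(u)}w(\alpha)&\le\sum_{j\ge1}m_{-j}(u)\,2^{43}\exp(-2^{52+j})\\
&\le|M(u)|\sum_{j\ge1}2^{42}KA^j\exp(-2^{52+j})\ \le\ 2^{-49}|M(u)| .
\end{align*}
It follows that $|M'(u)|\ge n_0(u)/2\ge t$. The degree of $u$ in $G[U]$ is $m_0(u)\le Kn_0(u)/2\le K|M'(u)|$. This proves Claim \ref{light}.

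\medskip
By the hypothesis, this subcover has a $2$-fold colouring $\psi$. Choose $\phi(u)\in\psi(u)$ uniformly at random, independently for $u\in U$. Every outcome is a colouring of $G[U]$ by available colours.

For a threatened vertex $v$, let $X_v$ be the number of colours in $M(v)$ that conflict with no $\phi(u)$, and let $B_v$ be the event that $X_v<2^{-19}|M(v)|$. Let $U_v$ be the set of vertices $u\in U$ such that a colour in $\psi(u)$ conflicts with a colour in $M(v)$. Then $X_v$ depends only on the choices at the vertices of $U_v$. By Lemma \ref{sizes}(2), $|U_v|\le9|M(v)|$.

\begin{claim}\label{prob}
$\Pr(B_v)\le x_v^2$.
\end{claim}

Write $n=|M(v)|$. For $\alpha\in M(v)$, let $k_\alpha$ be the number of $u\in U_v$ such that $\alpha$ conflicts with a colour in $\psi(u)$. For each such $u$, it conflicts with exactly one of the two colours. So $\alpha$ is counted by $X_v$ with probability $2^{-k_\alpha}$. As $\sum_\alpha k_\alpha\le2|U_v|\le18n$, convexity gives $\mathbb EX_v\ge2^{-18}n$. Changing one choice $\phi(u)$ changes $X_v$ by at most $1$. By McDiarmid's inequality,
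\[
\Pr(B_v)\le\exp\left(-\frac{2(2^{-19}n)^2}{9n}\right)\le\exp(-2^{-41}n)=x_v^2 .
\]
This proves Claim \ref{prob}.

\medskip
Let $D(v)$ be the set of threatened vertices $v'\ne v$ with $U_{v'}\cap U_v\ne\emptyset$. Then
\[
\sum_{v'\in D(v)}x_{v'}\le\sum_{u\in U_v}\sum_{\alpha\in\psi(u)}w(\alpha)\le9\cdot2^{-47}|M(v)| .
\]
Each $x_{v'}$ is at most $1/2$, so
\[
\prod_{v'\in D(v)}(1-x_{v'})\ge\exp\bigl(-18\cdot2^{-47}|M(v)|\bigr)\ge x_v .
\]
By Claim \ref{prob} and the Local Lemma, there is an outcome in which no $B_v$ occurs. We use it to colour $U$, and then $(*)$ holds for $i-1$. After the lowest level we have a colouring of $(L,H)$.
\end{proof}

\begin{lemma}\label{count}
For every positive integer $\kappa$ there is an integer $c_0$ such that, for all $r\ge2$ and $s\ge0$, every $(r,s)$-sparse and $(\kappa,\,r^{c_0}+s\,r^{c_0r})$-light cover has a colouring.
\end{lemma}

We postpone the proof of Lemma \ref{count} to Section \ref{last}, and first deduce the remaining results.

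\begin{proof}[Proof of Theorem \ref{dp}]
Apply Lemma \ref{count} with $\kappa=6K$, and let $t=2(r^{c_0}+s\,r^{c_0r})$. As $r\ge2$, we can choose an absolute constant $c$ with $Kt\le C(r,s)$. By Theorem \ref{red}, it suffices to find a $2$-fold colouring of an arbitrary $(K,t)$-light subcover $(L',H')$, on a graph $G'$ say.

Replace each vertex $v$ of $G'$ by two non-adjacent copies, and join both copies of $u$ to both copies of $v$ for each edge $uv$. Give the two copies of $v$ disjoint subsets of $L'(v)$, each of size $\lfloor|L'(v)|/2\rfloor$, and keep the conflicts of $H'$. A clique of the new graph contains at most one copy of each vertex, so the new cover is $(r,s)$-sparse. The degrees have doubled, and $\lfloor|L'(v)|/2\rfloor\ge\max\{t/2,|L'(v)|/3\}$. Hence the new cover is $(6K,t/2)$-light. By Lemma \ref{count} it has a colouring, and this is a $2$-fold colouring of $(L',H')$.
\end{proof}

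\begin{proof}[Proof of Corollary \ref{crit}]
We use the orientation theorem of Hakimi \cite{Hak} in the following form. For an integer function $g$ on the vertices, a graph has an orientation with $d^+(v)\le g(v)$ for all $v$ if and only if each vertex set $S$ spans at most $g(S)=\sum_{v\in S}g(v)$ edges.

Let $f(v)=|L(v)|-C(r,s)$, and assume to the contrary that $|E(G)|\le f(V(G))$. Let $i(W)$ be the number of edges with at least one end in $W$. Choose a minimal non-empty set $W$ with $i(W)\le f(W)$, and colour $G-W$. For $v\in W$, let $g(v)=f(v)-|N(v)-W|$. Then $v$ has at least $g(v)+C(r,s)$ available colours.

Let $S\subseteq W$ be non-empty. By the choice of $W$, we have $i(W-S)\ge f(W-S)$, so $i(W)-i(W-S)\le f(S)$. The left side counts the edges inside $S$ and the edges from $S$ to $V(G)-W$. Hence $S$ spans at most $g(S)$ edges. Thus $G[W]$ has an orientation with $d^+(v)\le g(v)$ for all $v\in W$. By Theorem \ref{dp}, the colouring extends to $W$, a contradiction.
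\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The graph $K_n$ has an orientation with out-degrees at most $\lfloor n/2\rfloor$. For the first statement, take $K_{s+1}$ with all lists equal to $\{1,\dots,s\}$.

For the second, let $n=\lfloor s(1.1)^r\rfloor$. Put each of the colours $1,\dots,n-1$ in each list of $K_n$ with probability $3/4$, independently. The graph cannot be coloured from these lists. By Chernoff's bound, with probability tending to $1$ as $r\to\infty$, all lists have size at least $2n/3\ge n/2+s(1.1)^r/7$. The probability that some $r$ vertices have $s+1$ common colours is at most
\begin{align*}
n^r\binom n{s+1}\Bigl(\frac34\Bigr)^{r(s+1)}&\le n^r\bigl(e\,(0.825)^r\bigr)^{s+1}\\
&\le\exp\bigl(r\ln s+0.096r^2+(s+1)(1-0.19r)\bigr).
\end{align*}
Since $s\ge r$, this tends to $0$.
\end{proof}

\section{Proof of Lemma \ref{count}}\label{last}

Let
\[
k=8\kappa,\qquad q=k+1,\qquad R=r^q,\qquad\Gamma=16(6R)^q,\qquad\rho=\tfrac14(3\Gamma)^{-k},\qquad\delta=\frac{\rho}{8\kappa}.
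\]
Since $r\ge2$, the number $1/\delta$ is at most a power of $r$ whose exponent depends only on $\kappa$. So we can choose $c_0=c_0(\kappa)$ such that $\ell=r^{c_0}+s\,r^{c_0r}$ satisfies
\begin{equation}\label{ell}
\delta\ell\ge3q\qquad\text{and}\qquad\ell\ge8s(2\kappa/\delta)^{r-1}.
\end{equation}

Assume $(L,H)$ is an $(r,s)$-sparse and $(\kappa,\ell)$-light cover of $G$, and write $\ell_u=|L(u)|$. For $W\subseteq V(G)$, let $Z(W)$ be the number of colourings of $G[W]$, with $Z(\emptyset)=1$. We prove by induction on $|W|$ that
\begin{equation}\label{ratio}
Z(W\cup\{v\})\ge\rho\,\ell_v\,Z(W)\qquad\text{for all }v\notin W .
\end{equation}
This implies $Z(V(G))>0$, as required.

Fix $W$ and $v$. Let $\Omega$ be the set of colourings of $G[W]$, which is non-empty by the induction hypothesis, and let $N=N(v)\cap W$. We use the following notation for $\sigma\in\Omega$, $u\in W$ and $\alpha\in L(v)$.
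\begin{itemize}
\item $a_u(\sigma)$ is the number of colours in $L(u)$ that conflict with no colour used by $\sigma$. We call $u$ \emph{flexible} in $\sigma$ if $a_u(\sigma)\ge\delta\ell_u$.
\item $H_\alpha$ is the set of colours in $\bigcup_{u\in N}L(u)$ that conflict with $\alpha$. It contains at most one colour from each list. The \emph{owner} $o(x)$ of a colour $x$ is the vertex whose list contains $x$.
\item $I_\alpha(\sigma)$ is the set of colours of $H_\alpha$ used by $\sigma$.
\item $Q_\alpha$ is the sum of $\prod_{x\in J}2/(\delta\ell_{o(x)})$ over all $(r-1)$-cliques $J$ of $H$ contained in $H_\alpha$.
\end{itemize}
Choose $\sigma\in\Omega$ and $\alpha\in L(v)$ uniformly and independently. Then \eqref{ratio} is the assertion that $\Pr(I_\alpha(\sigma)=\emptyset)\ge\rho$.

Call the pair $(\sigma,\alpha)$ \emph{good} if $|I_\alpha(\sigma)|\le k$, the owners of all colours in $I_\alpha(\sigma)$ are flexible in $\sigma$, and $Q_\alpha\le1$.

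\begin{claim}\label{good}
The pair $(\sigma,\alpha)$ is good with probability at least $1/2$.
\end{claim}

\begin{proof}
For $u\in N$, the colour $\sigma(u)$ conflicts with at most one colour of $L(v)$. So $\mathbb E|I_\alpha(\sigma)|\le|N|/\ell_v\le\kappa$, and $|I_\alpha(\sigma)|>k$ with probability at most $1/8$.

A colouring $\sigma'$ of $G[W-u]$ has exactly $a_u(\sigma)$ extensions to $u$, where $\sigma$ is any one of them. So $u$ fails to be flexible in at most $\delta\ell_uZ(W-u)$ members of $\Omega$. By the induction hypothesis, this is at most $(\delta/\rho)|\Omega|=|\Omega|/(8\kappa)$. Hence the second condition fails with probability at most $|N|/(8\kappa\ell_v)\le1/8$.

If $J\subseteq H_\alpha$ is an $(r-1)$-clique, then $J\cup\{\alpha\}$ is a lift of an $r$-clique of $G$ containing $v$. Each $r$-clique has at most $s$ lifts. Therefore
\[
\sum_{\alpha\in L(v)}Q_\alpha\le s\,(2/\delta)^{r-1}\sum_T\prod_{u\in T}\frac1{\ell_u},
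\]
where $T$ ranges over the $(r-1)$-cliques of $G[N]$. Assign each $T$ to a vertex $u\in T$ with the smallest list. The other $r-2$ vertices of $T$ are among the at most $\kappa\ell_u$ neighbours of $u$, and each contributes a factor at most $1/\ell_u$. So the cliques assigned to $u$ contribute at most $\kappa^{r-2}/\ell_u\le\kappa^{r-2}/\ell$ to the last sum. As $|N|\le\kappa\ell_v$, it follows from \eqref{ell} that
\[
\mathbb EQ_\alpha\le s(2\kappa/\delta)^{r-1}/\ell\le1/8 .
\]
Thus the third condition fails with probability at most $1/8$.
\end{proof}

Now fix $\alpha\in L(v)$ with $Q_\alpha\le1$. Let $\Omega_0$ be the set of $\tau\in\Omega$ with $I_\alpha(\tau)=\emptyset$, and let $\Omega_1$ be the set of $\sigma\in\Omega$ for which $(\sigma,\alpha)$ is good. We shall show that
\begin{equation}\label{goal}
|\Omega_1|\le(3\Gamma)^k|\Omega_0|+|\Omega|/4 .
\end{equation}

Assume $\tau\in\Omega_0$. A colour $x\in H_\alpha$ with owner $u$ is \emph{free} in $\tau$ if it conflicts with no colour used by $\tau$ and $a_u(\tau)\ge\delta\ell_u/2$. Its \emph{weight} is then $1/a_u(\tau)$. The weight of a set of free colours is the product of their weights. Let $S_i(\tau)$ be the total weight of the $i$-element sets of free colours that are independent in $H$, and let $\lambda(\tau)=S_1(\tau)$. Then $S_i(\tau)\le\lambda(\tau)^i$.

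If $J$ is an independent set of free colours, let $\tau^J$ be obtained from $\tau$ by recolouring the owner of each $x\in J$ with $x$. Then $\tau^J\in\Omega$ and $I_\alpha(\tau^J)=J$.

Conversely, assume $\sigma\in\Omega$ and $J=I_\alpha(\sigma)$, and let $O$ be the set of owners of the colours in $J$. For $u\in O$, let $a_u^*$ be the number of colours in $L(u)$ that conflict with no colour used by $\sigma$ on $W-O$. Every $\tau\in\Omega$ that agrees with $\sigma$ on $W-O$, including $\sigma$ itself, satisfies
\begin{equation}\label{star}
a_u^*-|J|\le a_u(\tau)\le a_u^*\qquad(u\in O).
\end{equation}

\begin{claim}\label{lower}
$|\Omega_1|\le\sum_{\tau\in\Omega_0}(1+2\lambda(\tau))^k$.
\end{claim}

\begin{proof}
Let $\sigma\in\Omega_1$, $J=I_\alpha(\sigma)$ and $i=|J|\le k$. For $u\in O$, we have $a_u(\sigma)\ge\delta\ell_u\ge3q>3i$.

Recolour the vertices of $O$ one at a time. For $u$, use a colour different from $\sigma(u)$ that conflicts with no colour of the original colouring $\sigma$ and with none of the new colours already chosen. There are at least $a_u(\sigma)-i$ choices, and by \eqref{star},
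\[
a_u(\sigma)-i\ge\frac{a_u(\sigma)+i}2\ge\frac{a_u^*}2 .
\]
Each resulting colouring $\tau$ lies in $\Omega_0$, and no colour of $J$ conflicts with a colour used by $\tau$. Moreover, $a_u(\tau)\ge a_u(\sigma)-i\ge\delta\ell_u/2$ for $u\in O$. So $J$ is an independent set of free colours in $\tau$, with $\tau^J=\sigma$. By \eqref{star}, its weight is at least $\prod_{u\in O}1/a_u^*$.

Hence the pairs $(\tau,J)$ with $\tau^J=\sigma$ have total weight at least $2^{-i}$. Summing over $\sigma\in\Omega_1$, we obtain
\[
|\Omega_1|\le\sum_{\tau\in\Omega_0}\sum_{i=0}^k2^iS_i(\tau)\le\sum_{\tau\in\Omega_0}(1+2\lambda(\tau))^k.\qedhere
\]
\end{proof}

\begin{claim}\label{upper}
$\sum_{\tau\in\Omega_0}S_q(\tau)\le2^q|\Omega|$.
\end{claim}

\begin{proof}
Fix $\sigma\in\Omega$, and consider the pairs $(\tau,J)$ with $|J|=q$ and $\tau^J=\sigma$. The set $J=I_\alpha(\sigma)$ is determined by $\sigma$, and there are at most $\prod_{u\in O}a_u^*$ possibilities for $\tau$. For each of them and each $u\in O$, we have $a_u(\tau)\ge\delta\ell_u/2\ge q$. So $a_u^*\le2a_u(\tau)$ by \eqref{star}, and $J$ has weight at most $2^q\prod_{u\in O}1/a_u^*$. Thus these pairs have total weight at most $2^q$.
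\end{proof}

\begin{claim}\label{ramsey}
If $\tau\in\Omega_0$ and $\lambda(\tau)>\Gamma$, then $\lambda(\tau)^q\le4R^qS_q(\tau)$.
\end{claim}

\begin{proof}
Write $\lambda=\lambda(\tau)$. Draw $R$ free colours independently, with probabilities proportional to their weights. Each weight is at most $1$, so two of the draws coincide with probability at most $\binom R2/\lambda\le1/2$.

A free colour $x$ has weight at most $2/(\delta\ell_{o(x)})$. So the $(r-1)$-cliques of free colours have total weight at most $Q_\alpha\le1$. The draws contain such a clique with probability at most $(R/\lambda)^{r-1}\le1/4$.

Therefore, with probability at least $1/4$, we obtain $R$ distinct colours containing no $(r-1)$-clique of $H$. As $R\ge\binom{r+q-3}{q-1}$, the Erd\H{o}s--Szekeres bound on Ramsey numbers shows that they contain an independent set of size $q$. On the other hand, the probability that the draws contain such a set is at most $R^qS_q(\tau)/\lambda^q$.
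\end{proof}

Let $\tau\in\Omega_0$. If $\lambda(\tau)\le\Gamma$, then $(1+2\lambda(\tau))^k\le(3\Gamma)^k$. Otherwise, by Claim \ref{ramsey} and the choice of $\Gamma$,
\[
(1+2\lambda(\tau))^k\le\frac{3^k\lambda(\tau)^q}{\Gamma}\le\frac{4\cdot3^kR^q}{\Gamma}\,S_q(\tau)\le\frac{S_q(\tau)}{4\cdot2^q}.
\]
Now \eqref{goal} follows from Claims \ref{lower} and \ref{upper}.

If $Q_\alpha>1$, then no pair $(\sigma,\alpha)$ is good, and \eqref{goal} holds trivially. Averaging \eqref{goal} over $\alpha\in L(v)$ and using Claim \ref{good}, we get
\[
\frac12\le(3\Gamma)^k\Pr(I_\alpha(\sigma)=\emptyset)+\frac14 .
\]
Hence $\Pr(I_\alpha(\sigma)=\emptyset)\ge\rho$. This proves \eqref{ratio}, and with it Lemma \ref{count}. \qed

\end{document}
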